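\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\SU}{\mathsf{SU}}

\begin{document}

\title{Indiscreteness in rank one without superrigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an Anosov subgroup of $\SL_n(\Z)$ that has no infinite subgroup with Property (T), and none of whose finite-index subgroups embeds discretely in a rank-$1$ Lie group. The obstruction is homological. It comes from a relative hyperbolization theorem for Anosov groups: every $P_1$-Anosov subgroup of $\GL_n(\Z)$ embeds quasiconvexly in an Anosov group in which all of its rational homology of positive degree dies.
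\end{abstract}

\maketitle

\section{Introduction}

By a \emph{rank-$1$ Lie group} we mean a Lie group isogenous to the isometry group of $\R\mathbf H^q$, $\C\mathbf H^q$ or $\mathbb H\mathbf H^q$, where $q\geq 2$, or to that of $\mathbb O\mathbf H^2$.

The Anosov subgroups of Labourie \cite{Lab06} and Guichard--Wienhard \cite{GW} are the higher-rank counterparts of convex cocompact groups, and one would like to know how the two classes differ as classes of abstract groups. Douba--Tsouvalas \cite{DT} showed that they do differ: a free product of two uniform lattices in $\mathsf F_4^{(-20)}$ is Anosov, but is not discrete in any rank-$1$ Lie group. Dey--Tsouvalas \cite{DeyT}, building on Tholozan--Tsouvalas \cite{TT}, gave one-ended examples; see \cite{Canary} for a survey. These examples contain a lattice in $\mathsf{Sp}(q,1)$ or $\mathsf F_4^{(-20)}$, and they are indiscrete because that lattice is superrigid \cite{Corlette}.

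Our first result (proved in \S\ref{sec:indiscrete}) is that neither superrigid lattices nor Property (T) are needed.

\begin{theorem}\label{thm:main}
For some $n$ there is a $P_1$-Anosov subgroup $\Gamma<\SL_n(\Z)$ such that
\begin{enumerate}
\item every subgroup of $\Gamma$ with Property (T) is finite;
\item no finite-index subgroup of $\Gamma$ has a discrete and faithful representation into a rank-$1$ Lie group.
\end{enumerate}
\end{theorem}

The group $\Gamma$ contains the fundamental group of a closed complex hyperbolic surface, and this surface is rationally null-homologous in $\Gamma$. We show that this cannot happen in a real, complex or quaternionic hyperbolic manifold. That it can happen in an Anosov group is a special case of the following general result (proved in \S\ref{sec:homology}).

\begin{theorem}\label{thm:kill}
Let $\Lambda<\GL_n(\Z)$ be $P_1$-Anosov. Then $\Lambda$ embeds as a quasiconvex subgroup of a $P_1$-Anosov group $\Gamma<\SL_{n'}(\Z)$, for some $n'$, so that
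\begin{enumerate}
\item the map $H_d(\Lambda;\Q)\to H_d(\Gamma;\Q)$ is zero for every $d\geq 1$;
\item every subgroup of $\Gamma$ with Property (T) has a finite-index subgroup conjugate into $\Lambda$.
\end{enumerate}
\end{theorem}

For abstract groups, homology can be killed by the methods of Kan--Thurston \cite{KT} or by relative hyperbolization \cite{DJW}. To stay among linear groups we start from a null-homology in $\SL_N(\Z)$, supplied by Borel's computation of stable cohomology \cite{Borel}. We hyperbolize it by a relative version of Gaifullin's realization of cycles \cite{Gaifullin}, using flag complexes without squares of the kind introduced by Januszkiewicz--\'Swi\k{a}tkowski \cite{JS}. The result is a subgroup of $W\rtimes\SL_N(\Z)$, where $W$ is an infinitely generated right-angled Coxeter group.

In \S\ref{sec:reflection} we give such semidirect products finite-dimensional representations in which $W$ acts by reflections, in the manner of Vinberg \cite{Vinberg}, and we estimate singular values. Reflection representations of finitely generated Coxeter groups were used to produce Anosov groups by Danciger--Gu\'eritaud--Kassel \cite{DGK} and Douba--Fl\'echelles--Weisman--Zhu \cite{DFWZ}.

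Some of the groups in \cite{DT} are also indiscrete in all finite products of rank-$1$ Lie groups. We do not prove this for the group in Theorem \ref{thm:main}.

\section{Preliminaries}

Let $\sigma_1(g)\geq\dots\geq\sigma_n(g)$ be the singular values of $g\in\GL_n(\R)$, and set
\[
\gap(g)=\sigma_1(g)/\sigma_2(g)=\|g\|^2/\|{\wedge^2g}\|.
\]
A finitely generated group $\Lambda<\GL_n(\Z)$ is \emph{$P_1$-Anosov} if $\log\gap(\lambda)\geq c|\lambda|-C$ for some $c,C>0$ and all $\lambda\in\Lambda$, where $|\cdot|$ is a word length. This agrees with the dynamical definition and implies that $\Lambda$ is hyperbolic \cite{KLP,BPS}. It also implies that $1+|\lambda|$ and $1+\log\|\lambda\|$ are comparable. Hence a $P_1$-Anosov subgroup of a $P_1$-Anosov group is undistorted, and so quasiconvex. Adding the block $\det\lambda$ moves a $P_1$-Anosov group into $\SL_{n+1}(\Z)$.

\begin{lemma}\label{lem:borel}
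Let $\Lambda<\GL_n(\Z)$ be $P_1$-Anosov and let $d\geq1$. For all large $N$, there is a $P_1$-Anosov embedding $\Lambda<\SL_N(\Z)$ such that
\begin{enumerate}
\item the map $H_d(\Lambda;\Q)\to H_d(\SL_N(\Z);\Q)$ is zero;
\item some $u\in\SL_N(\Z)$ commutes with $\Lambda$ and satisfies $u^e\notin\Lambda$ for all $e\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Send $\lambda$ to $(\lambda\otimes\lambda^{-T})\oplus\lambda\oplus\lambda^{-T}\oplus I$, with an identity block of size at least $2$. The largest singular value is $\sigma_1(\lambda)/\sigma_n(\lambda)$. Its ratio to the next one is at least the minimum of $\gap(\lambda^{\pm1})$ and $\|\lambda^{\pm1}\|$, so the embedding is $P_1$-Anosov. For $u$ take an elementary matrix in the last block.

Let $\mathcal P$ be the symmetric space of positive-definite $N\times N$ matrices of determinant $1$. By Borel \cite{Borel}, for large $N$ the space $H^d(\SL_N(\Z);\R)$ is spanned by products of the invariant forms $\tr\big((X^{-1}dX)^{4k+1}\big)$, $k\geq1$, on $\mathcal P$. There is a symmetric permutation matrix $J$ with $g^{-T}=JgJ$ for all $g$ in the image of $\Lambda$. The isometry $X\mapsto JX^{-1}J$ of $\mathcal P$ then commutes with $\Lambda$, and it changes the sign of each of these forms. So the forms vanish on its fixed set, which is nonempty, convex and $\Lambda$-invariant. This proves (1).
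\end{proof}

A simplicial complex is \emph{flag-no-square} if every clique spans a simplex and every $4$-cycle has a diagonal. Our \emph{pseudomanifolds} are finite, closed and strongly connected.

\begin{lemma}\label{lem:otto}
Let $Z$ be an oriented simplicial $d$-pseudomanifold whose vertices are colored by $0,\dots,d$, adjacent vertices having different colors. Then there are a finite $d$-dimensional flag-no-square complex $K$, a $d$-cycle $\kappa$ in $K$, and a simplicial map $\psi:K\to Z$ such that $\psi_*[\kappa]$ is a positive multiple of $[Z]$.
\end{lemma}

\begin{proof}
We use the following theorem of Otto \cite{Otto12,Otto22}. Every finite group generated by involutions $r_0,\dots,r_d$ is a quotient, generator to generator, of a finite group $G$ generated by involutions $r_0,\dots,r_d$ that has no coset cycles of length at most $4$. Writing $G_\alpha=\langle r_i:i\in\alpha\rangle$, this means the following. Suppose $C_i$, for $i\in\Z/m$ and $2\leq m\leq4$, are left cosets of subgroups $G_{\alpha_i}$, and $g_i\in C_{i-1}\cap C_i$. Then for some $i$ the coset $g_iG_{\alpha_{i-1}\cap\alpha_i}$ meets $g_{i+1}G_{\alpha_i\cap\alpha_{i+1}}$.

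For $m=2$ this says that a nonempty intersection of two such cosets is again such a coset. For $m=3,4$ it gives $C_{i-1}\cap C_i\cap C_{i+1}\neq\emptyset$ for some $i$. By induction, pairwise intersecting cosets have a common element.

Apply this to the permutations of the $d$-simplices of $Z$ in which $r_i$ crosses the facet opposite the vertex of color $i$. Let $G^i$ be generated by the $r_j$ with $j\ne i$, and let $K$ be the nerve of the family of all cosets $gG^i$. By the above, $K$ is flag-no-square. The orientation of $Z$ gives a character $\epsilon:G\to\{\pm1\}$ with $\epsilon(r_i)=-1$, and
\[
\kappa=\sum_{g\in G}\epsilon(g)\,[gG^0,\dots,gG^d]
\]
is a cycle. Fix a $d$-simplex $\tau$ of $Z$ that is positively oriented by its colors, and let $\psi(gG^i)$ be the vertex of $\tau g$ of color $i$. Since $G$ is transitive on $d$-simplices, $\psi_*[\kappa]$ is a positive multiple of $[Z]$.
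\end{proof}

Finally, let $W$ be the right-angled Coxeter group of a graph with vertex set $S$. We call the elements of $S$ \emph{letters}. Two distinct letters are \emph{adjacent} if they commute, and \emph{opposed} otherwise. A word is reduced exactly when any two occurrences of a letter $s$ are separated by a letter opposed to $s$. Any word can be transformed into any reduced word for the same element by deleting subwords $ss$ and exchanging consecutive adjacent letters \cite{Davis}.

For a reduced word $s_1\cdots s_m$, let $\prec$ be the partial order on the indices generated by the pairs $j<l$ with $s_j,s_l$ opposed. Incomparable indices carry adjacent letters, and the linear extensions of $\prec$ give the other reduced words for the same element. We call the word \emph{narrow} if there are no indices $i\prec j$ and $k\prec l$ such that each of $i,j$ is incomparable with each of $k,l$. Consecutive subwords of narrow words are narrow.

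\section{Proof of Theorem \ref{thm:main}}\label{sec:indiscrete}

The obstruction rests on the harmonic map methods of Siu \cite{Siu}, Sampson \cite{Sampson} and Carlson--Toledo \cite{CT}. The invariant $4$-form below was used to study complex hyperbolic lattices by Garc\'ia-Prada--Toledo \cite{GPT}.

\begin{proposition}\label{prop:obstruction}
Let $\Sigma$ be a closed complex hyperbolic surface, and let $\Gamma$ be a virtually torsion-free group containing $\pi_1\Sigma$. Suppose that a finite-index subgroup of $\Gamma$ acts properly and isometrically on $X=\R\mathbf H^q$, $\C\mathbf H^q$ or $\mathbb H\mathbf H^q$. Then $[\Sigma]\neq0$ in $H_4(\Gamma;\Q)$.
\end{proposition}

\begin{proof}
Regard $X$ as a totally geodesic subspace of $\mathbb H\mathbf H^q$. The latter carries the parallel form $\Omega=\omega_I^2+\omega_J^2+\omega_K^2$, where $I,J,K$ is any standard basis of the quaternionic structure at a point. It restricts to $0$ on $\R\mathbf H^q$ and to the square of the K\"ahler form on $\C\mathbf H^q$. So $\Omega|_X$ is closed and invariant under all isometries of $X$.

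Let $\Gamma'$ be a torsion-free finite-index subgroup acting properly on $X$. The transfer of $[\Sigma]$ to $H_4(\Gamma';\Q)=H_4(\Gamma'\backslash X;\Q)$ is a sum of classes $[\Sigma']$. Here each $\Sigma'$ is a connected finite cover of $\Sigma$ with its complex orientation, and $\Lambda'=\pi_1\Sigma'$ injects into $\Gamma'$. It suffices to show that $\Omega$ is positive on each $[\Sigma']$.

The discrete group $\Lambda'$ is not amenable, so it fixes no point of $\partial X$. Hence there is a harmonic homotopy equivalence $F:\Sigma'\to\Lambda'\backslash X$ \cite{Lab91}. Some closed $4$-form pulls back under $F$ to a form with nonzero integral, so $dF$ has rank $4$ somewhere. Where the rank is smaller, $F^*\Omega=0$. We show that $F^*\Omega>0$ at each point where the rank is $4$.

Let $\mathfrak{sp}(q,1)=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at the image point. By the Siu--Sampson theorem \cite{Sampson,CT}, the $2$-dimensional space $dF(T^{1,0}\Sigma')$ is an abelian subspace of $\mathfrak p_\C=\C^{2q}\otimes\C^2$. Take a basis $u_1\otimes e_1+u_2\otimes e_2$ and $v_1\otimes e_1+v_2\otimes e_2$ of it. The component of their bracket in $\mathrm{Sym}^2\C^{2q}$ is, up to a nonzero constant, $u_1v_2-u_2v_1$, and this must vanish.

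If $u_1,u_2$ were independent, unique factorization would make the two basis vectors proportional. So after a change of basis of $\C^2$ we have $u_2=0$, and then $v_2=0$. Now $\C^{2q}\otimes e_1$ is the $i$-eigenspace of one of the complex structures in the quaternionic structure, which we may take to be $I$. Thus $dF$ is injective and complex linear for $I$, and $F^*\omega_I^2>0$. Moreover $F^*(\omega_J^2+\omega_K^2)=\eta\wedge\bar\eta\geq0$ for a $(2,0)$-form $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:kill}]
Let $\mathcal O=\Z[e^{2\pi i/8}]$. The special unitary group over $\mathcal O$ of the form
\[
|z_1|^2+\dots+|z_9|^2-\sqrt2\,|z_{10}|^2
\]
is a uniform lattice in $\SU(9,1)$. Let $\Lambda$ be a torsion-free finite-index subgroup. The last three coordinates give a closed complex hyperbolic surface $\Sigma$ with $\pi_1\Sigma<\Lambda$.

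The group $\Lambda$ acts faithfully by $X\mapsto\lambda X\lambda^*$ on the free abelian group of Hermitian matrices over $\mathcal O$. Over $\R$ this representation has two summands, one for each real place of $\Q(\sqrt2)$. One summand has bounded image. On the other, for a suitable norm, the top two singular values are $\sigma^2$ and $\sigma$, where $\log\sigma$ is proportional to the displacement of a basepoint of $\C\mathbf H^9$. So $\Lambda$ is a $P_1$-Anosov group of integer matrices.

Let $\Gamma$ be given by Theorem \ref{thm:kill}. Since $\Lambda$ has the Haagerup property \cite{CCJJV}, its subgroups with Property (T) are finite, and (1) follows. Since $[\Sigma]=0$ in $H_4(\Gamma;\Q)$, Proposition \ref{prop:obstruction} and Selberg's lemma show that no finite-index subgroup of $\Gamma$ acts properly on $\R\mathbf H^q$, $\C\mathbf H^q$ or $\mathbb H\mathbf H^q$. None acts properly on the $16$-dimensional space $\mathbb O\mathbf H^2$, because $\Lambda$ has cohomological dimension $18$. This gives (2).
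\end{proof}

\section{Anosov subgroups and reflection groups}\label{sec:reflection}

Fix an odd integer $N\geq3$ and let $\pi=\SL_N(\Z)$. Let $S$ be the vertex set of a locally finite graph on which $\pi$ acts, freely on vertices and with finitely many orbits. Let $s\mapsto g_s$ be an equivariant map $S\to\pi$, and let $W$ be the right-angled Coxeter group of the graph. The \emph{jumps} of a word $s_1\cdots s_m$ are the elements $g_{s_k}^{-1}g_{s_{k+1}}$ of $\pi$.

\begin{proposition}\label{prop:reflection}
Let $\Lambda<\pi$ be $P_1$-Anosov and let $\mathcal J\subset\pi$ be a finite union of cosets $\Lambda g$. There are a faithful representation $\rho:W\rtimes\pi\to\GL_n(\Z)$, which is $P_1$-Anosov on $\Lambda$, and constants $c,C>0$ such that
\[
\log\gap\rho\big(g_{s_1}^{-1}s_1\cdots s_m\,g_{s_m}\big)\geq c\Big(m+\sum_{k<m}\log\|g_{s_k}^{-1}g_{s_{k+1}}\|\Big)-C
\]
for every nonempty narrow reduced word whose jumps lie in $\mathcal J$.
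\end{proposition}

We first define $\rho$. Put $f(g)=\tr(gg^T)$ and $f(s,s')=f(g_s^{-1}g_{s'})$. Then $f\geq1$ and
\begin{equation}\label{eq:submult}
f(s,s'')\leq f(s,s')f(s',s'').
\end{equation}
Call two letters \emph{near} if they are equal or adjacent, and let $F$ bound $f$ on near pairs. By \eqref{eq:submult}, replacing either argument of $f$ by a near letter changes $f$ by a factor of at most $F$. Let $D$ bound the size of cliques in $S$, and hence of antichains in reduced words.

Choose a principal congruence subgroup $\pi'$ such that $f(s,\gamma s')\geq2F+4$ whenever $s,s'$ are near and $\gamma\in\pi'\smallsetminus\{1\}$. Write $\bar s$ for the class of $s$ in the finite set $\bar S=\pi'\backslash S$. Define a function $a$ on $\bar S\times\bar S$ by
\[
a(\bar s,\bar s')=32f(s,s')+2\delta_{s,s'}\quad\text{if $s,s'$ are near},
\]
and $a=0$ on pairs without near representatives. It is well defined and $\pi$-invariant.

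Let $V=\mathrm{Sym}_N(\R)\oplus\R^{\bar S}$. The group $\pi$ acts by $X\mapsto gXg^T$ on the first summand and by permutations on the second. With $X_s=g_sg_s^T$, set
\[
\alpha_s=(X_s,e_{\bar s}),\qquad
\alpha_s^\vee(X,z)=-32\tr(X_s^{-1}X)+\sum_{\bar s'}a(\bar s,\bar s')z_{\bar s'}.
\]
Since $\tr(X_s^{-1}X_{s'})=f(s,s')$, the numbers $b(s,s')=-\alpha_s^\vee(\alpha_{s'})$ satisfy
\begin{equation}\label{eq:gram}
\begin{gathered}
b(s,s)=-2,\qquad b(s,s')=0\ \text{ for adjacent letters},\\
16f(s,s')\leq b(s,s')\leq32f(s,s')\ \text{ for opposed letters}.
\end{gathered}
\end{equation}
So the reflections $\rho(s)x=x-\alpha_s^\vee(x)\alpha_s$ extend the action of $\pi$ to a representation $\rho$ of $W\rtimes\pi$. It preserves the lattice of integer points of $V$, and it is $P_1$-Anosov on $\Lambda$.

Fix the standard Euclidean norm $|\cdot|$ on $V$ and put $|x|_s=|\rho(g_s)^{-1}x|$. The symbols $\lesssim$ and $\asymp$ hide multiplicative constants that do not depend on the words considered. We have $\|\rho(g)\|\asymp f(g)$ and $|\alpha_{s'}|_s\asymp f(s,s')$.

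For a reduced word $w=s_1\cdots s_m$ and $x\in V$,
\begin{equation}\label{eq:rec}
\rho(w)x=x+\sum_jc_j\alpha_{s_j},\qquad\text{where}\quad c_j=-\alpha_{s_j}^\vee(x)+\sum_{l>j}b(s_j,s_l)c_l.
\end{equation}
If the letter $s_j$ occurs again, next at the index $k$, then subtracting the formulas for $c_j$ and $c_k$ gives
\begin{equation}\label{eq:repeat}
c_j=\sum_{j<l<k}b(s_j,s_l)c_l-c_k.
\end{equation}

\begin{lemma}\label{lem:positive}
Suppose $\alpha_s^\vee(x)\leq0$ for all $s\in S$. Then $c_j\geq-\alpha_{s_j}^\vee(x)$ for all $j$, and $c_j\geq8f(s_j,s_l)c_l$ whenever $j\prec l$.
\end{lemma}

\begin{proof}
By \eqref{eq:submult} and \eqref{eq:gram}, the second assertion follows once we show $c_j\geq(b(s_j,s_l)-1)c_l$ for $j<l$ with $s_j,s_l$ opposed. We prove this and the first assertion by downward induction on $j$. If $s_j$ does not occur again, all terms in \eqref{eq:rec} are nonnegative and we are done.

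Otherwise let $k$ be as in \eqref{eq:repeat}. Some index $l$ between $j$ and $k$ carries a letter opposed to $s_j$, and each such $l$ has $c_l\geq c_k$ by induction. So \eqref{eq:repeat} gives the inequality for these $l$, and also $c_j\geq c_k$. The remaining assertions for $j$ follow from those for $k$.
\end{proof}

Under the hypothesis of the lemma, for any letter $s$ the weight $f(s,s_l)c_l$ drops by a factor of at least $8$ at each step of a chain. Split a set $\mathcal I$ of indices into antichains according to height within $\mathcal I$. This gives
\begin{equation}\label{eq:sum}
\sum_{l\in\mathcal I}f(s,s_l)c_l\leq2D\max_{l\in\mathcal I}f(s,s_l)c_l.
\end{equation}

The same arguments apply to a linear form $\ell$ with $\ell(\alpha_s)\geq0$ for all $s$, reading the word in the other direction. We have
\[
\ell\circ\rho(w)=\ell-\sum_id_i\alpha_{s_i}^\vee,\qquad d_l=\ell(\alpha_{s_l})+\sum_{i<l}b(s_i,s_l)d_i.
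\]
Here $d_l\geq\ell(\alpha_{s_l})$, we have $d_l\geq8f(s_i,s_l)d_i$ for $i\prec l$, and \eqref{eq:sum} holds for the weights $f(s_i,s)d_i$.

For a nonempty reduced word put $M(w)=\rho(g_{s_1}^{-1}wg_{s_m})$, and abbreviate $\|w\|=\|M(w)\|$ and $\gap(w)=\gap M(w)$. Let $x_s=(X_s,0)$ and $\ell_s(X,z)=\tr(X_s^{-1}X)$, and let $c_j$ and $d_i$ be the coefficients for $x_{s_m}$ and $\ell_{s_1}$. We claim that
\begin{equation}\label{eq:norm}
\begin{aligned}
\|w\|\asymp\ell_{s_1}(\rho(w)x_{s_m})&=f(s_1,s_m)+\sum_jf(s_1,s_j)c_j\\
&=f(s_1,s_m)+32\sum_if(s_i,s_m)d_i.
\end{aligned}
\end{equation}
Only the upper bound on $\|w\|$ needs proof. Since $a$ is bounded, there is a ball $U$ centered at $(I,0)$ on which every $\alpha_s^\vee$ is negative. By Lemma \ref{lem:positive}, the linear function $y\mapsto c_j(\rho(g_{s_m})y)$ is nonnegative on $U$. Its norm is therefore $\lesssim c_j(x_{s_m})$, and the bound follows from \eqref{eq:rec}.

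A longest chain of indices has at least $m/D$ elements. It begins at a minimal index, whose letter is near $s_1$, and ends at a maximal index, whose letter is near $s_m$. So Lemma \ref{lem:positive} and \eqref{eq:norm} give
\begin{equation}\label{eq:growth}
\|w\|\gtrsim8^{m/D}f(s_1,s_m).
\end{equation}

\begin{lemma}\label{lem:qm}
Let $w=s_1\cdots s_k$ and $w'=s_{k+1}\cdots s_m$ be nonempty, and suppose $ww'$ is reduced and narrow. Then $\|ww'\|\gtrsim\|w\|\,f(s_k,s_{k+1})\,\|w'\|$.
\end{lemma}

\begin{proof}
Let $d_i$, for $i\leq k$, be the coefficients for $w$ and $\ell_{s_1}$. Let $c_j$, for $j>k$, be the coefficients for $w'$ and $x_{s_m}$. By \eqref{eq:norm},
\[
\|ww'\|\asymp f(s_1,s_m)+\sum_{j>k}f(s_1,s_j)c_j+32\sum_{i\leq k}f(s_i,s_m)d_i+\sum_{i\leq k<j}b(s_i,s_j)d_ic_j.
\]

The only negative terms come from letters $s$ that occur in both words. Let $i$ be the last occurrence of such an $s$ in $w$, and $j$ the first in $w'$. The occurrences of $s$ form a chain, so the negative terms for $s$ have total size at most $8d_ic_j$. Some $l$ between $i$ and $j$ carries a letter opposed to $s$. The term indexed by $(i,l)$ if $l>k$, or by $(l,j)$ if $l\leq k$, is at least $128d_ic_j$. Each positive term is used in this way for at most two letters. So the negative terms cancel at most one eighth of the positive terms of the last sum.

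Add indices $0$ and $m+1$, respectively below and above all others for $\prec$. Set $s_0=s_1$, $s_{m+1}=s_m$ and $d_0=c_{m+1}=1$. Then
\begin{equation}\label{eq:cross}
\|ww'\|\gtrsim d_i\,f(s_i,s_j)\,c_j\qquad\text{whenever }i\leq k<j\text{ and }i\prec j.
\end{equation}
This is immediate if $i=0$ or $j=m+1$. Otherwise take a chain from $i$ to $j$ in which consecutive letters are opposed. Keep the term of the last sum at which this chain passes from $w$ to $w'$, and apply Lemma \ref{lem:positive}, its dual, and \eqref{eq:submult}.

Choose $j\in\{k+1,\dots,m\}$ maximizing $f(s_{k+1},s_j)c_j$. It is minimal in $w'$, so $s_j$ is near $s_{k+1}$. By \eqref{eq:sum}, \eqref{eq:norm} and the bound $c_j\geq32f(s_j,s_m)$, we get $c_j\gtrsim\|w'\|$. By \eqref{eq:rec} and \eqref{eq:sum}, there is $j'\succ j$, possibly $m+1$, with $f(s_j,s_{j'})c_{j'}\gtrsim c_j$. In the same way we find $i'\prec i\leq k$ with $s_i$ near $s_k$, with $d_i\gtrsim\|w\|$, and with $d_{i'}f(s_{i'},s_i)\gtrsim d_i$.

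If $i\prec j$, the lemma follows from \eqref{eq:cross}. Otherwise $s_i$ and $s_j$ are adjacent. Then $f(s_k,s_{k+1})\lesssim1$, and we need only show $\|ww'\|\gtrsim d_ic_j$. If $i\prec j'$ or $i'\prec j$, this follows from \eqref{eq:cross} for that pair.

In the remaining case $i'\geq1$ and $j'\leq m$, the letter $s_{j'}$ is adjacent to $s_i$, and $s_{i'}$ is adjacent to $s_j$. Hence $c_{j'}\gtrsim c_j$ and $d_{i'}\gtrsim d_i$. Narrowness forces $i'\prec j'$, and \eqref{eq:cross} applies to this pair.
\end{proof}

The norm of $\wedge^2$ is submultiplicative. So Lemma \ref{lem:qm} gives $\theta\in(0,1]$ such that, under the same hypotheses,
\begin{equation}\label{eq:gap}
\gap(ww')\geq\theta\,\gap(w)\,\gap\rho(g_{s_k}^{-1}g_{s_{k+1}})\,\gap(w').
\end{equation}

\begin{lemma}\label{lem:div}
Given $R$ and $A$, there is $L$ such that $\gap(w)\geq A$ for every narrow reduced word $w$ of length $L$ whose jumps satisfy $f\leq R$.
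\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:gap}, every prefix of a counterexample has gap at most $A/\theta$. Modulo $\pi$ there are finitely many words of each length with such jumps. So K\H{o}nig's lemma gives an infinite narrow reduced word $s_1s_2\cdots$ with bounded jumps and $g_{s_1}=1$, whose prefixes $w_n$ have bounded gap. In this proof, constants may depend on this word.

Put $\nu_n=\|w_n\|$. Then $\nu_{n+1}\lesssim\nu_n$. By Lemma \ref{lem:qm} and \eqref{eq:growth},
\[
\nu_n\gtrsim8^{(n-i)/D}f(s_i,s_n)\,\nu_i\qquad(i\leq n).
\]
Let $T$ be a subsequential limit of $M(w_n)/\nu_n$, and let $E$ be its image. Since the gaps are bounded, $\dim E\geq2$.

For $x\in E$ put $x^{(n)}=\rho(w_n)^{-1}x$ and $c_j(x)=-\alpha_{s_j}^\vee(x^{(j)})$, so that $x^{(j-1)}=x^{(j)}+c_j(x)\alpha_{s_j}$. We have
\begin{equation}\label{eq:decay}
\frac{|x|}{\nu_n}\leq|x^{(n)}|_{s_n}\lesssim\frac{|x|}{\nu_n},\qquad
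|x^{(n)}|_{s_i}\lesssim8^{-(n-i)/D}\,\frac{|x|}{\nu_i}\quad(i\leq n).
\end{equation}
The first inequality holds by the definition of $\nu_n$. For the second, write $x=Ty$ with $|y|\lesssim|x|$. Then $x^{(n)}$ is a limit of the vectors $\rho(s_{n+1}\cdots s_mg_{s_m})y/\nu_m$, and Lemma \ref{lem:qm} applies. The third follows from the second.

In particular $x^{(i)}=\sum_{l>i}c_l(x)\alpha_{s_l}$. Hence $c_j=\sum_{l>j}b(s_j,s_l)c_l$ on $E$, and \eqref{eq:repeat} holds. Consider the closed convex cone
\[
E^+=\{x\in E:\ c_j(x)\geq0\text{ for all }j,\text{ and }c_j(x)\geq c_l(x)\text{ for all }j\prec l\}.
\]
It contains $T(U)\neq\{0\}$ by Lemma \ref{lem:positive}. It contains no line, since the $c_j(x)$ determine $x$. We show that $E^+\smallsetminus\{0\}$ is open in $E$. This contradicts the connectedness of $E\smallsetminus\{0\}$.

Let $k(j)$ be the least index with $j\prec k(j)$, and put $\omega_j=1/\nu_{k(j)}$. If there is no such index, put $k(j)=\infty$ and $\omega_j=0$. For $j\leq n<k(j)$, the letter $s_n$ is near $s_j$ and $c_j(x)=-\alpha_{s_j}^\vee(x^{(n)})$. So \eqref{eq:decay} gives
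\begin{equation}\label{eq:upper}
|c_j(x)|\lesssim\omega_j|x|\qquad(x\in E).
\end{equation}
Note also that $\omega_l\lesssim\omega_j$ for $j\prec l$. Now let $x\in E^+$. We make two claims.

\emph{(a) We have $c_j(x)\geq2c_l(x)$ for $j\prec l$.} Take $l_0\preceq l$ covering $j$. Its letter is opposed to $s_j$, and it comes before the next occurrence $k$ of $s_j$, if there is one. In that case $c_k\leq c_{l_0}$, and \eqref{eq:repeat} gives $c_j\geq15c_{l_0}$. If there is no such $k$, then $c_j\geq16c_{l_0}$. Since $c_{l_0}\geq c_l$, the claim follows.

\emph{(b) We have $c_j(x)\gtrsim\omega_j|x|$.} Assume $k=k(j)<\infty$. An index $l>k$ with $j\not\prec l$ is incomparable with both $j$ and $k$. By narrowness such indices form an antichain, so there are at most $D$ of them. Using \eqref{eq:decay}, fix $L_0$ with $|x^{(i+L_0)}|_{s_i}\leq|x|/2\nu_i$ for all $i$.

There is $i\in[k,k+DL_0]$ such that $j\prec l$ for every $l\in(i,i+L_0]$. The sum of the $c_l(x)\alpha_{s_l}$ over this interval is $x^{(i)}-x^{(i+L_0)}$, whose norm $|\cdot|_{s_i}$ is at least $|x|/2\nu_i$. Since the jumps are bounded, one of these $l$ has $c_l(x)\gtrsim|x|/\nu_k$. As $c_j(x)\geq c_l(x)$, the claim follows.

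By (a) and (b), each inequality defining $E^+$ holds at $x$ with margin $\gtrsim\omega_j|x|$. By \eqref{eq:upper}, they all persist in a neighborhood of $x$ if $x\neq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reflection}]
If $w\in W$ is nontrivial and $g\in\pi$, then $\rho(wg)(I,0)$ has a nonzero component in $\R^{\bar S}$ by Lemma \ref{lem:positive}. Since $N$ is odd, $\rho$ is faithful on $\pi$. So $\rho$ is faithful.

As $\rho|_\Lambda$ is $P_1$-Anosov, there are $\delta,R>0$ such that $\theta\gap\rho(g)\geq2f(g)^\delta$ for all $g\in\mathcal J$ with $f(g)>R$. Call such jumps \emph{large}. Let $L$ be given by Lemma \ref{lem:div} with $A=2/\theta$.

Cut the word $w$ at its $q$ large jumps. Then cut each part into blocks of length $L$ and at most one shorter block. If there are $p$ blocks of length $L$ in all, then $m\leq L(p+q+1)$, and \eqref{eq:gap} gives
\[
\gap(w)\geq2^{p+q}\prod_{\text{large jumps }g}f(g)^\delta.
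\]
The other jumps have bounded norm, so the estimate follows.
\end{proof}

\section{Anosov subgroups and homology}\label{sec:homology}

We kill homology classes one at a time.

\begin{proposition}\label{prop:one}
Let $\Lambda<\GL_n(\Z)$ be $P_1$-Anosov and let $z\in H_d(\Lambda;\Q)$, where $d\geq1$. Then $\Lambda$ embeds quasiconvexly in a $P_1$-Anosov group $\Gamma<\GL_{n'}(\Z)$ so that $z$ vanishes in $H_d(\Gamma;\Q)$. Moreover, $\Gamma$ acts on a finite-dimensional $\mathrm{CAT}(0)$ cube complex whose vertex stabilizers are trivial or conjugate to $\Lambda$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:kill}, assuming Proposition \ref{prop:one}]
The rational homology of the hyperbolic group $\Lambda$ is finite-dimensional. Apply the proposition successively to the images of the members of a homogeneous basis in positive degrees. This gives (1).

A group with Property (T) that acts on a finite-dimensional $\mathrm{CAT}(0)$ cube complex fixes a point \cite{NR}, so a finite-index subgroup of it fixes a vertex. Applying this at each stage gives (2).
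\end{proof}

The next lemma is the relative form of Gaifullin's construction \cite{Gaifullin} that we need. The commuting involutions at the end of its proof are his. We write $W_K$ for the right-angled Coxeter group of the $1$-skeleton of $K$.

\begin{lemma}\label{lem:gaifullin}
Let $\mathcal N$ be a finite simplicial complex. Let $M\subset\mathcal N$ be a subcomplex that is a closed connected oriented $d$-manifold, where $d\geq1$, with $[M]=0$ in $H_d(\mathcal N;\Q)$. Then there are a finite $d$-dimensional flag-no-square complex $K$ with a $d$-cycle $\kappa$, a nonempty finite right $W_K$-set $\mathcal X$, and for each $x\in\mathcal X$ a sign $\epsilon(x)$ and a simplicial map $p_x:K\to\mathcal N$, such that:
\begin{enumerate}
\item for each vertex $h$ of $K$, we have $\epsilon(xh)=-\epsilon(x)$, and $p_{xh}=p_x$ on the closed star of $h$;
\item each $x$ is either \emph{ordinary}, meaning that $p_x(K)$ lies in a simplex, or \emph{special}, meaning that $p_x(K)\subset M$ and $\epsilon(x)(p_x)_*[\kappa]$ is a positive multiple of $[M]\in H_d(M)$;
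\item each orbit contains both ordinary and special elements.
\end{enumerate}
\end{lemma}

\begin{proof}
Some positive multiple of the fundamental cycle of $M$ is the boundary of a sum of oriented $(d+1)$-simplices. So we can list oriented subcomplexes $Z_1,\dots,Z_r$ whose fundamental cycles sum to zero. At least one is a copy of $M$, and each is either a copy of $M$ or the boundary of a simplex.

Let $A$ be the disjoint union, over $i$, of the sets of orderings $(v_0,\dots,v_d)$ of $d$-simplices of $Z_i$. Let $\epsilon(a)=\pm1$ record whether $a$ agrees with the orientation. Call a partition of $A$ \emph{balanced} if $\epsilon$ sums to zero on each class. By the choice of the $Z_i$, the partition according to the tuple $(v_0,\dots,v_d)$ is balanced.

For $j<d$ let $r_j$ exchange $v_j$ and $v_{j+1}$. Let $r_d$ replace $v_d$ by the other vertex that completes $v_0,\dots,v_{d-1}$ to a $d$-simplex of $Z_i$. These involutions reverse signs. They generate a finite group $H$, acting on the right, whose orbits correspond to the $Z_i$.

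For $g\in H$ and $0\leq k\leq d$, let $R(g,k)$ be the partition of $A$ according to the first $k+1$ entries of $ag$. It is balanced, and it becomes finer as $k$ increases. It does not change when $g$ is multiplied on the right by $r_j$ with $j\neq k$.

Let $\Delta$ be the standard $d$-simplex, with coordinates $t_0,\dots,t_d$. Form $Z=(H\times\Delta)/{\sim}$ by identifying $(g,t)$ with $(gr_j,t)$ whenever $t_j=0$. Its iterated barycentric subdivisions are oriented colored pseudomanifolds. For $a$ belonging to $Z_i$, define $e_a:Z\to Z_i$ by sending $(g,t)$ to $\sum_kt_kb_k$, where $b_k$ is the barycenter of the first $k+1$ entries of $ag$. With the natural orientation of $Z$, the degree of $e_a$ is a positive multiple of $\epsilon(a)$.

Put $\eta=1/(2d+2)$. Subdivide $Z$ until each $t_j$ varies by less than $\eta$ on every simplex, and let $K$, $\kappa$, $\psi$ be given by Lemma \ref{lem:otto}. For each vertex $h$ of $K$, choose a representative $(g_h,t(h))$ of $\psi(h)$. Let $k(h)$ be the largest $k$ with $t_k(h)>\eta$, and choose $j(h)$ with $t_{j(h)}(h)\geq2\eta$. Set
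\[
R_h=R(g_h,k(h)),\qquad p_a(h)=\text{the first entry of }ag_h.
\]

Consider a simplex of $K$. Its image under $\psi$ lies in some $\{g\}\times\Delta$. For each of its vertices $h$, the element $g_h^{-1}g$ is a product of generators $r_j$ with $t_j(h)=0$. In particular these $j$ differ from $k(h)$ and $j(h)$. This has three consequences.
\begin{itemize}
\item Each $p_a(h)$ is a vertex of the simplex $ag$. So $p_a$ is a simplicial map to $Z_i$, linearly homotopic to $e_a\circ\psi$.
\item We have $R_h=R(g,k(h))$. So if $h,h'$ are adjacent, one of $R_h,R_{h'}$ refines the other.
\item If $h'$ is equal or adjacent to $h$, then $j(h')\leq k(h)$. So $R_h$ refines $R(g,j(h'))=R(g_{h'},j(h'))$, and $p_a(h')$ depends only on the $R_h$-class of $a$.
\end{itemize}

For each balanced partition $R$, let $\mathcal T_R$ be the nonempty set of sign-reversing involutions of $A$ that preserve every class of $R$. Let $\mathcal X=A\times\prod_R\mathcal T_R$. Define $\phi_R:\mathcal X\to\mathcal X$ on a point $(a,(\tau_{R'})_{R'})$ as follows. Replace $a$ by $\tau_R(a)$, replace $\tau_{R'}$ by $\tau_R\tau_{R'}\tau_R$ for every $R'$ strictly coarser than $R$, and leave the other coordinates alone. This is an involution of $\mathcal X$.

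If $R'$ is strictly coarser than $R$, then $\phi_R$ and $\phi_{R'}$ commute. Indeed, both composites send $a$ to $\tau_R\tau_{R'}(a)$. Both conjugate the coordinates strictly coarser than $R'$ by $\tau_R\tau_{R'}$, and the remaining coordinates strictly coarser than $R$ by $\tau_R$.

Hence $xh=\phi_{R_h}(x)$ defines an action of $W_K$. Give $x$ the sign and the map of its coordinate $a$, and call $x$ special if $a$ belongs to a copy of $M$. Then (1) and (2) hold.

By (1), the chain $\sum\epsilon(x)(p_x)_\#\kappa$, summed over an orbit, is zero: on a simplex with vertex $h$, the terms $x$ and $xh$ cancel. So no orbit consists only of special elements. Discarding the orbits without special elements gives (3).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:one}]
Embed $\Lambda$ in $\pi=\SL_N(\Z)$, with $N$ odd, and choose $u$, as in Lemma \ref{lem:borel}. By Thom \cite{Thom}, a positive multiple of $z$ is represented by a map $M\to B\Lambda$ from a closed connected oriented triangulated manifold. Since $z$ dies in $H_d(\pi;\Q)$, the composite $M\to B\pi$ extends to a finite simplicial complex $\mathcal N\supset M$ in which $[M]$ vanishes rationally.

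Describe the corresponding principal bundle by a cocycle $\beta(v,v')\in\pi$ on pairs of equal or adjacent vertices of $\mathcal N$. We may assume that $\beta$ takes values in $\Lambda$ on the edges of $M$. Let $B$ be the finite set of values of $\beta$; it contains $1$. Take $K$, $\kappa$ and $\mathcal X$ from Lemma \ref{lem:gaifullin}.

\smallskip\noindent\emph{Step 1: letters and chambers.}
Let $S=K^{(0)}\times\mathcal N^{(0)}\times\pi$, with $\pi$ acting on the last factor from the left, and put $g_{(h,v,g)}=g$. Declare $(h,v,g)$ and $(h',v',g')$ adjacent if $h,h'$ are adjacent, $v,v'$ are equal or adjacent, and $g'=g\beta(v,v')$. This is the setting of \S\ref{sec:reflection}. We identify a set of letters with the flag complex that it spans.

For $x\in\mathcal X$, the letters $(h,p_x(h),g)$ span a principal $\pi$-cover $\widehat K_x$ of $K$. We choose a union of components $L_x\subset\widehat K_x$. If $x$ is ordinary, fix a vertex $v_x$ of a simplex containing $p_x(K)$, and put
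\[
L_x=\{(h,p_x(h),\beta(v_x,p_x(h))):h\in K^{(0)}\}.
\]
If $x$ is special, put
\[
L_x=\{(h,p_x(h),u^{e_x}\lambda):h\in K^{(0)},\ \lambda\in\Lambda\}.
\]
Here the integers $e_x$ are chosen so that $\Lambda u^{e_x-e_{x'}}$ misses $B$ for distinct special $x,x'$. This is possible because the cosets $\Lambda u^e$ are distinct. It ensures that no letter of $L_x$ is near a letter of $L_{x'}$.

In both cases the translates of $L_x$ partition $\widehat K_x$. The stabilizer of $L_x$ is trivial in the first case and is $\Lambda$ in the second. Call $(x,gL_x)$ a \emph{piece of type $x$}.

An \emph{ordinary chamber} consists of a single piece of ordinary type. A \emph{special chamber} is a $\pi$-translate of $c_*=\{(x,L_x):x\text{ special}\}$. Each piece belongs to exactly one chamber. Let $L(c)\subset S$ be the union of the pieces of a chamber $c$; it is a covering space of $K$. For $s,s'\in L(c)$, the element $g_s^{-1}g_{s'}$ lies in $B$ or in some $\Lambda u^{e_x-e_{x'}}$. So it lies in a fixed finite union $\mathcal J$ of cosets of $\Lambda$.

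Suppose $s=(h,v,g)\in L(c)$ lies in the piece of type $x$. Then $s\in\widehat K_{xh}$. Define $cs$ to be the chamber of the piece of type $xh$ that contains $s$. The neighbors of $s$ in $L(c)$ are its neighbors in $\widehat K_x$, and these depend only on the restriction of $p_x$ to the star of $h$. So Lemma \ref{lem:gaifullin}(1) gives:
\begin{itemize}
\item $s\in L(cs)$ and $(cs)s=c$;
\item a letter $s'$ adjacent to $s$ lies in $L(c)$ if and only if it lies in $L(cs)$, and in that case $(cs)s'=(cs')s$.
\end{itemize}

\smallskip\noindent\emph{Step 2: the group.}
Form the graph whose vertices are the pairs $(w,c)$, with $w\in W$ and $c$ a chamber. Join $(w,c)$ to $(ws,cs)$ by an edge labeled $s$ for each $s\in L(c)$. The group $W\rtimes\pi$ acts on this graph by $wg\cdot(w',c)=(w\,g(w'),gc)$. Let $Y$ be the component of $(1,c_*)$, and let $\Gamma$ be the stabilizer of $Y$. The stabilizer of $(1,c_*)$ is $\Lambda$. The special vertices of $Y$ form one $\Gamma$-orbit, and ordinary vertices have trivial stabilizer. By Lemma \ref{lem:gaifullin}(3), every type of piece occurs in $Y$.

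By Step 1, deleting $ss$ from the label of a path, or exchanging consecutive adjacent letters, gives the label of a path with the same endpoints. So $(w,c)\mapsto w$ embeds $Y$ as a convex subgraph of the Cayley graph of $W$. It therefore spans a convex subcomplex of the Davis complex \cite{Davis}. This is the $\mathrm{CAT}(0)$ cube complex in the statement.

We claim that the label of a geodesic in $Y$ is narrow. Suppose $i\prec j$ and $k\prec l$ violate this. Indices between $i$ and $j$ are also incomparable with $k$ and $l$, and vice versa. So we may assume that $j$ covers $i$ and $l$ covers $k$. Then the word can be rearranged to contain $s_is_ks_js_l$ as a consecutive subword.

By Step 1, all four letters lie in $L(c)$, where $c$ is the chamber reached after $s_k$. They form a $4$-cycle without diagonals. But a covering space of a flag-no-square complex has no such cycle. Indeed, its projection would be an embedded $4$-cycle, and a diagonal of the projection would lie in a triangle, which lifts. This proves the claim.

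\smallskip\noindent\emph{Step 3: the group is Anosov.}
The group $\Gamma$ acts freely, with finitely many orbits, on the pairs $(y,s)$ with $y=(w,c)\in Y$ and $s\in L(c)$. Join two pairs if they are the two ends of an edge of $Y$. Also join $(y,s)$ to $(y,s')$ if $g_s^{-1}g_{s'}$ lies in $B$, in a fixed finite generating set of $\Lambda$, or among the elements $u^{e_x-e_{x'}}$. The resulting graph is connected and locally finite. So $\Gamma$ is finitely generated and quasi-isometric to it.

Fix an ordinary vertex $y_0=(w_0,c_0)$ of $Y$. Let $\gamma\in\Gamma\smallsetminus\{1\}$ have image $g$ in $\pi$, and let $s_1\cdots s_m$ label a geodesic from $y_0$ to $\gamma y_0$. Since $\Lambda$ is $P_1$-Anosov, the previous paragraph gives
\[
|\gamma|\lesssim m+\sum_{k<m}\log\|g_{s_k}^{-1}g_{s_{k+1}}\|.
\]

We have $w_0^{-1}\gamma w_0=s_1\cdots s_m\,g$. The letters $s_1$ and $g^{-1}(s_m)$ lie in the finite set $L(c_0)$. So $\gamma$ differs from $g_{s_1}^{-1}s_1\cdots s_mg_{s_m}$ by factors on the left and right from a finite set. The word is narrow and its jumps lie in $\mathcal J$. By Proposition \ref{prop:reflection}, $\rho$ embeds $\Gamma$ as a $P_1$-Anosov group of integer matrices. Since $\rho|_\Lambda$ is also $P_1$-Anosov, $\Lambda$ is quasiconvex in $\Gamma$.

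\smallskip\noindent\emph{Step 4: the class dies.}
The \emph{mirror} of a vertex in a simplicial complex is its closed star in the barycentric subdivision. Take a copy of $L(c)\times[0,1]$ for each vertex $(w,c)$ of $Y$. For each edge of $Y$ labeled $s$, identify the mirrors of $s$ in the two copies of $L(\cdot)\times\{1\}$; these mirrors coincide by Step 1. Call the resulting complex $\mathcal E$.

Each point of $\mathcal E$ lies in finitely many copies, and the stabilizer of a copy acts freely on it. So $\Gamma$ acts on $\mathcal E$ with finite stabilizers, and there is a natural map
\[
H_d(\Gamma\backslash\mathcal E;\Q)\cong H_d^\Gamma(\mathcal E;\Q)\to H_d(\Gamma;\Q).
\]

The pieces of type $x$ contribute one copy $K_x\times[0,1]$ of $K\times[0,1]$ to $\Gamma\backslash\mathcal E$. The mirror of $h$ in $K_x\times\{1\}$ is identified with the mirror of $h$ in $K_{xh}\times\{1\}$. Let $\kappa_x$ be the copy of $\kappa$ in $K_x$. Each $d$-simplex of the barycentric subdivision of $K$ lies in exactly one mirror, and $\epsilon(xh)=-\epsilon(x)$. So the chain $\sum_x\epsilon(x)\,\kappa_x\times\{1\}$ is zero, and therefore $\sum_x\epsilon(x)\,\kappa_x\times\{0\}$ is a boundary.

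For ordinary $x$, the cover $L_x\to K$ is trivial, so $\kappa_x\times\{0\}$ maps to zero in $H_d(\Gamma;\Q)$. For special $x$, since $u$ commutes with $\Lambda$, the $\Lambda$-cover $L_x\to K$ is classified by the composite $K\xrightarrow{p_x}M\to B\Lambda$. So $\epsilon(x)\,\kappa_x\times\{0\}$ maps to a positive multiple of the image of $z$. There is at least one special $x$, and hence $z=0$ in $H_d(\Gamma;\Q)$.
\end{proof}

\end{document}
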